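# Ext for left regular bands: a short proof using right modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis, Saliola and Steinberg proved that the Ext groups between the simple modules of a left regular band algebra are reduced cohomology groups of order complexes. We give a one-page proof over any commutative ring. Instead of resolving the first argument of Ext as a left module, we resolve the second argument as a right module. The terms of this resolution are projective because the elements of a band are idempotent, and it is exact because a cone is acyclic. No structure theory of the algebra is used, and the band may be infinite.

## 1. Introduction

### The theorem

A *left regular band* is a semigroup $B$ in which $a^2=a$ and $aba=ab$ for all $a,b$. Write
$$a\le b \iff a\in bB \iff ba=a .$$
This relation is reflexive and transitive. It is antisymmetric because $ba=a$ and $ab=b$ give $a=aba=ab=b$.

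Let $\Lambda(B)=\{Bb : b\in B\}$, ordered by inclusion. For $X=Bx\in\Lambda(B)$, put
$$B_{\ge X}=\{b\in B: X\subseteq Bb\}=\{b\in B: xb=x\}.$$
Since $xab\le xa\le x$, we have $xab=x$ if and only if $xa=x$ and $xb=x$. That is,
$$ab\in B_{\ge X}\iff a\in B_{\ge X}\text{ and }b\in B_{\ge X}. \tag{1}$$
In particular, $B_{\ge X}$ is closed upwards, since $a\le b$ means $a=ba$.

Let $k$ be a commutative ring with unit and let $A=kB$. We assume that $A$ has an identity, as it does when $B$ is a monoid. By (1), the indicator function of $B_{\ge X}$ extends to an algebra homomorphism $\chi_X\colon A\to k$, which is unital because $\chi_X(x)=1$. Letting $A$ act on $k$ through $\chi_X$ gives a left module $k_X$ and a right module $k_X^{r}$. When $B$ is finite and $k$ is a field, the $k_X$ are the simple left $A$-modules, although we shall not need this.

Given $X,Y\in\Lambda(B)$, choose any $y$ with $Y=By$. Let $\Delta(X,Y)$ be the order complex of the poset
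$$\{b\in B_{\ge X} : b<y\}.$$

**Theorem.** *For all $X,Y\in\Lambda(B)$ and $n\geq 0$,*
$$\operatorname{Ext}^n_{A}(k_X,k_Y)\cong
\begin{cases}
\widetilde H^{n-1}(\Delta(X,Y);k) & \text{if } X<Y,\ n\ge1,\\
k & \text{if } X=Y,\ n=0,\\
0 & \text{otherwise.}
\end{cases}$$

For finite monoids $B$, this is the main theorem of Margolis, Saliola and Steinberg [1, Theorem 4.1].

### Previous proofs

The original proof appears in [2]. It uses Saliola's complete set of orthogonal idempotents [4] to show that the Schützenberger representations are projective, and thereby reduces the problem to monoid cohomology. That cohomology is computed using classifying spaces of categories and Quillen's Theorem A.

The simplest proof I know in the literature is the same authors' second one [3, Chapter 5], which also covers finite left regular band semigroups with unital algebra. It shows that the simplicial chain complex of the order complex of $B_{\ge X}$, with $B$ acting by left multiplication, is a projective resolution of $k_X$ [3, Theorem 5.12]. The difficulty lies in projectivity. One constructs the orthogonal idempotents, deduces that the Schützenberger representations are projective, and passes from these to the chain modules using the notion of a semi-free action. One must then identify the homomorphisms from the chain modules to $k_Y$.

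Steinberg [5, 6] generalized the theorem, over fields, to finite regular left duo monoids, using classifying spaces and a spectral sequence. His recent paper [7] on quiver presentations obtains orthogonal idempotents by lifting modulo a nilpotent ideal, which relies on a nilpotency theorem of Brown.

### What is new

The contribution of this paper is the proof in Section 2. It uses no orthogonal idempotents, radical, Schützenberger representations, actions on simplicial complexes or classifying spaces. It makes no reduction to special $X$ and $Y$, and it involves no induction, long exact sequence or spectral sequence. Its only outside ingredient, beyond the definition of Ext by projective resolutions, is the bar resolution.

The saving comes from the choice of side. Left multiplication moves every element of a chain and may collapse the chain, so the left modules spanned by chains have to be analysed. In our resolution of the right module $k_Y^r$, a basis element is a chain together with a lower bound. **The algebra acts only on the lower bound, and the differential acts only on the chain.** Fixing the chain shows projectivity, and fixing the lower bound shows exactness.

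The proof also removes the finiteness hypothesis of [1, 2, 3]. Section 3, which is not needed for the theorem, extracts formulas for the isomorphism, its inverse and the Yoneda product.

The construction has precedents. It is modelled on the resolutions by chains used for incidence algebras; compare Cibils [8] and Igusa–Zacharia [9]. Boyde [10] uses a related Mayer–Vietoris complex of idempotent-generated one-sided ideals for diagram algebras. The fact that principal right ideals are generated by idempotents is also what allows Theorem A to be applied in [2]. Passing between left and right modules is standard, and is used in [6] to handle a vanishing case.

## 2. The proof

In the augmented chain complex of an order complex, degree $n-1$ has as basis the chains $b_1>\dots>b_n$. This includes the empty chain when $n=0$. We take the boundary to be
$$\sum_{i=1}^n(-1)^i(b_1,\dots,\widehat{b_i},\dots,b_n),$$
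which differs from the usual one by an overall sign. Thus $\widetilde H^{-1}$ is $k$ for the empty poset and $0$ for any other poset.

Fix $X=Bx$ and $Y=By$. Throughout, $b_0$ means $y$.

### Step 1. A projective resolution of $k_Y^r$

For $n\ge0$, let $P_n$ be the free $k$-module on the symbols
$$(b_1,\dots,b_n;\,c)\qquad\text{with}\qquad y=b_0>b_1>\dots>b_n\ge c \quad\text{in } B.$$
Define a right action of $B$, a differential, and an augmentation $\varepsilon\colon P_0\to k_Y^r$ by
$$
\begin{aligned}
(b_1,\dots,b_n;\,c)\,a&=(b_1,\dots,b_n;\,ca),\\
d(b_1,\dots,b_n;\,c)&=\sum_{i=1}^n(-1)^i\,(b_1,\dots,\widehat{b_i},\dots,b_n;\,c),\\
\varepsilon(\,;c)&=\chi_Y(c).
\end{aligned}
$$
The action is well defined since $ca\le c$, and both $d$ and $\varepsilon$ are $A$-linear.

*Projectivity: fix the chain.* The elements $c\le b_n$ form the set $b_nB$, so
$$P_n\cong\bigoplus_{y>b_1>\dots>b_n} b_nA. \tag{2}$$
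Each $b_n$ is idempotent, so $b_nA$ is a direct summand of $A$. Hence $P_n$ is projective.

*Exactness: fix $c$.* As a complex of $k$-modules, $P_\bullet$ is a direct sum with one summand for each $c\le y$.

- The summand for $c=y$ is spanned by $(\,;y)$, and $\varepsilon$ maps it isomorphically onto $k_Y^r$.
- If $c<y$, then $yc=c\ne y$, so $\varepsilon(\,;c)=0$. The summand for $c$ is the augmented chain complex, shifted by one, of the poset $\{b: c\le b<y\}$. This poset has least element $c$, so its order complex is a cone and the summand is exact.

Thus $P_\bullet\to k_Y^r$ is a projective resolution.

### Step 2. Apply $\operatorname{Hom}(-,k_X^r)$

Since $b$ is idempotent, evaluation at $b$ identifies $\operatorname{Hom}_{A^{\mathrm{op}}}(bA,k_X^r)$ with $k_X^r\,b$. This is $k$ if $b\in B_{\ge X}$ and $0$ otherwise. By (2), a homomorphism $\varphi\colon P_n\to k_X^r$ therefore amounts to an arbitrary $k$-valued function $u$ on the chains $y>b_1>\dots>b_n$ with $b_n\in B_{\ge X}$. Extending $u$ by zero, the correspondence is
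$$\varphi(b_1,\dots,b_n;\,c)=u(b_1,\dots,b_n)\,\chi_X(c).$$

Since $B_{\ge X}$ is closed upwards, these are exactly the chains all of whose members, including $y$, lie in $B_{\ge X}$. If $X\not\le Y$, there are none. If $X\le Y$, they are the $(n-1)$-simplices of $\Delta(X,Y)$, with $y$ prefixed. On a simplex $b_1>\dots>b_{n+1}$, the function corresponding to $\varphi d$ takes the value
$$\varphi d(b_1,\dots,b_{n+1};\,b_{n+1})=\sum_{i=1}^{n+1}(-1)^i\,u(b_1,\dots,\widehat{b_i},\dots,b_{n+1}).$$
This is the simplicial coboundary of $u$. Hence, for all $n\ge0$,
$$\operatorname{Ext}^n_{A^{\mathrm{op}}}(k_Y^r,k_X^r)\cong
\begin{cases}\widetilde H^{n-1}(\Delta(X,Y);k)&\text{if }X\le Y,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$

The right side of (3) is the one in the theorem:

- If $X=Y$, then $\Delta(X,Y)$ has no vertices, because $b<y$ gives $yb=b\neq y$. So we obtain $k$ for $n=0$ and $0$ for $n>0$.
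- If $X<Y$, then $xy=x$ and $yx\ne y$. Thus $x(yx)=x$ and $yx<y$, so $yx$ is a vertex. We obtain $0$ for $n=0$.

### Step 3. Change sides

It remains to note the standard isomorphism
$$\operatorname{Ext}^n_A(k_X,k_Y)\cong\operatorname{Ext}^n_{A^{\mathrm{op}}}(k_Y^r,k_X^r). \tag{4}$$
When $k$ is a field and $B$ is finite, this is vector space duality.

In general, use the bar resolution [11, §8.6]. If an algebra $A$ and a left module $M$ are both free over $k$, then the modules $A\otimes_k A^{\otimes n}\otimes_k M$ form a free resolution of $M$. The differential is the alternating sum of the maps that multiply adjacent factors. The same holds for right modules.

The two sides of (4) are therefore computed by
$$\operatorname{Hom}_A(A\otimes A^{\otimes \bullet}\otimes k_X,\;k_Y)
\qquad\text{and}\qquad
\operatorname{Hom}_{A^{\mathrm{op}}}(k_Y^r\otimes A^{\otimes \bullet}\otimes A,\;k_X^r).$$
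These are the same complex. In degree $n$, each consists of all functions $f\colon B^n\to k$, and in each the differential is
$$
\begin{aligned}
\delta f(a_1,\dots,a_{n+1})={}&\chi_Y(a_1)f(a_2,\dots,a_{n+1})
+\sum_{i=1}^n(-1)^if(a_1,\dots,a_ia_{i+1},\dots,a_{n+1})\\
&+(-1)^{n+1}f(a_1,\dots,a_n)\chi_X(a_{n+1}).
\end{aligned}\tag{5}
$$
This proves (4), and the theorem follows from (3). ∎

**Example.** Let $B=\{1,p,q\}$ with $pq=p$ and $qp=q$, the face monoid of a point in a line. Take $y=1$ and $X=\{p,q\}$. The resolution is
$$0\to pA\oplus qA\to A\to k_Y^r\to0.$$
Step 2 gives, up to sign, the diagonal map $k\to k^2$. This is the augmented cochain complex of two points, so $\operatorname{Ext}^1_A(k_X,k_Y)\cong k$.

**Remark.** If $kB$ has no identity, one can adjoin an identity to $B$ and apply the theorem to the resulting monoid. This does not change $\Delta(X,Y)$ for $X,Y\in\Lambda(B)$.

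## 3. A supplement: explicit formulas

Let $X\le Y$. We extend each simplicial cochain by zero to all tuples that are not strictly decreasing chains of vertices of its complex.

**Proposition.** *Represent $\operatorname{Ext}^n_A(k_X,k_Y)$ by cocycles $f\colon B^n\to k$ of the complex (5). The isomorphism of the theorem restricts $f$ to the chains $b_1>\dots>b_n$ of $\Delta(X,Y)$. Its inverse sends the class of a simplicial cocycle $u$ to the class of*
$$(a_1,\dots,a_n)\longmapsto u(ya_1,\ ya_1a_2,\ \dots,\ ya_1\cdots a_n).$$

*Proof.* Let $R_\bullet$ be the bar resolution of $k_Y^r$. It has $k$-basis $[a_1|\cdots|a_n]c$, with $a_i,c\in B$, and differential
$$
\begin{aligned}
d\big([a_1|\cdots|a_n]c\big)={}&\chi_Y(a_1)[a_2|\cdots|a_n]c+\sum_{i=1}^{n-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]c\\
&+(-1)^n[a_1|\cdots|a_{n-1}]a_nc.
\end{aligned}
$$
Define $\iota\colon P_\bullet\to R_\bullet$ by $\iota(b_1,\dots,b_n;c)=[b_1|\cdots|b_n]c$. This is an $A$-linear chain map, because $\chi_Y(b_1)=0$, $b_ib_{i+1}=b_{i+1}$ and $b_nc=c$. It lifts the identity of $k_Y^r$, so it induces the canonical isomorphism between the two computations of Ext. On cochains it is restriction.

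For the inverse, put $p_0=y$ and $p_i=ya_1\cdots a_i$, so that $p_0\ge p_1\ge\dots\ge p_n$. Define the $A$-linear map
$$\rho\big([a_1|\cdots|a_n]c\big)=(p_1,\dots,p_n;\,p_nc),$$
where a symbol is read as $0$ if its chain contains $y$ or has a repeated entry.

To check that $\rho$ is a chain map, number the terms of the bar differential $0,\dots,n$. For $1\le i\le n$, the map $\rho$ sends term $i$ to
$$(-1)^i(p_1,\dots,\widehat{p_i},\dots,p_n;\,p_nc).$$
It sends term $0$ to $(p_2,\dots,p_n;\,p_nc)$ if $p_1=y$, and to $0$ otherwise. If $p_0>\dots>p_n$, these images sum to $d(p_1,\dots,p_n;p_nc)$. If instead $p_j=p_{j+1}$ for some $0\le j<n$, then the images of terms $j$ and $j+1$ cancel and all the others vanish. In both cases $\rho d=d\rho$.

Finally, $\rho\iota=\mathrm{id}$, so $\rho$ induces the inverse isomorphism. On cochains it is given by the stated formula. ∎

**Corollary.** *Let $X\le Z\le Y$, with $Z=Bz$. Let $u$ be an $(m-1)$-cocycle on $\Delta(Z,Y)$ and $v$ an $(n-1)$-cocycle on $\Delta(X,Z)$, the latter complex being formed using $z$. Up to the sign convention for the Yoneda product, the product of their classes under*
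$$\operatorname{Ext}_A^m(k_Z,k_Y)\otimes\operatorname{Ext}_A^n(k_X,k_Z)\to\operatorname{Ext}_A^{m+n}(k_X,k_Y)$$
*is represented on $\Delta(X,Y)$ by*
$$(b_1,\dots,b_{m+n})\longmapsto u(b_1,\dots,b_m)\;v(zb_{m+1},\dots,zb_{m+n}).$$

*Proof.* Let $f$ and $g$ be the bar cocycles that the Proposition attaches to $u$ and $v$. The equation $\delta g=0$ shows that the maps
$$a_0[a_1|\cdots|a_{j+n}]\longmapsto a_0[a_1|\cdots|a_j]\;g(a_{j+1},\dots,a_{j+n})\qquad(j\ge0)$$
commute with the differentials. They lift $g$ to a map from the left bar resolution of $k_X$ to that of $k_Z$. Hence the Yoneda product is represented by $f(a_1,\dots,a_m)\,g(a_{m+1},\dots,a_{m+n})$. Restrict this to a chain of $\Delta(X,Y)$, and use $yb_1\cdots b_i=b_i$ and $zb_{m+1}\cdots b_{m+i}=zb_{m+i}$. ∎
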